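\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\twosilt}{2\text{-}\mathsf{silt}\,}
\newcommand{\twopresilt}{2\text{-}\mathsf{psilt}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\rad}{rad}
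\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\moduleCategory}{\mathsf{mod}}
\renewcommand{\mod}{\moduleCategory}
\numberwithin{equation}{section}

\begin{document}

\title{Rigid bricks and $E$-finite algebras of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demonet's conjecture asserts that the $g$-fan of a finite dimensional algebra is finite as soon as it contains all lattice points. We prove it, together with the second brick-Brauer--Thrall conjecture, for algebras of finite global dimension with three simple modules. Such an algebra has either at most $35$ bricks or infinitely many stable modules of one dimension vector. We also prove the rigid brick conjecture for all algebras with three simple modules. The proofs rest on two results valid for any number of simple modules: a no loop theorem for left finite bricks, and a finiteness criterion in terms of the middle terms of exchange triangles. For four simple modules and finite global dimension, we show that a $g$-fan containing all lattice points has full measure. The general conjectures remain open.
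\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The 2-term silting complexes of a finite dimensional algebra $A$ correspond to its functorially finite torsion classes \cite{AIR}. Their classes span a simplicial fan in the real Grothendieck group $K_0(\proj A)_\R$, called the \emph{$g$-fan} \cite{DIJ}. We write $\Cone$ for its support. The algebra is \emph{$g$-finite} if $\Cone$ is the whole space. This happens precisely when the fan is finite, and precisely when $A$ has finitely many bricks \cite{DIJ,A2,ZZ}.

In their study of semistable torsion classes and canonical decompositions, Asai and Iyama \cite{AI} compare this condition with a weaker one. They call $A$ \emph{$E$-finite} if $\Cone$ contains the lattice $K_0(\proj A)$. One of the implications conjectured in \cite[Figure 1]{AI} is the following, which goes back to Demonet \cite[Question 3.49]{D}.

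\begin{conjecture}\label{Demonet}
Every $E$-finite algebra is $g$-finite.
\end{conjecture}

Mousavand and Paquette \cite{MP3} recently proved that an algebra which is not $E$-finite has infinitely many stable modules of one dimension vector; see also \cite{A3,Pf}. Hence Conjecture \ref{Demonet} implies the \emph{second brick-Brauer--Thrall conjecture} \cite{Mo}, that an algebra with infinitely many bricks has infinitely many of one dimension. This in turn implies the \emph{rigid brick conjecture}, that such an algebra has infinitely many bricks $S$ with $\Ext^1_A(S,S)\ne0$. The analogue of the last statement for $\tau$-rigidity is proved in \cite{MP2}. These conjectures have been verified for various families of algebras, for which we refer to \cite{MP1,HY}.

The difficulty in Conjecture \ref{Demonet} is to rule out an accumulation of cones at an irrational ray. With three or more simple modules, such a ray need not lie in any rational plane. The aim of this paper is to treat the first case where this occurs. Our main result is the following.

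\begin{theorem}[Theorem \ref{main}]\label{main intro}
Let $A$ be an algebra of finite global dimension with three simple modules. Then the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $A$ is $g$-finite.
\item $A$ is $E$-finite.
\item Every brick in $\mod A$ is rigid.
\item $A$ has finitely many bricks of each dimension.
\item $A$ has no infinite semibrick.
\item $A$ has at most $35$ bricks.
\end{enumerate}
\end{theorem}

For the rigid brick conjecture, no homological assumption is needed.

\begin{theorem}[Theorem \ref{rigid brick}]
Let $A$ be an algebra with three simple modules. If $A$ has infinitely many bricks, then infinitely many of them are not rigid.
\end{theorem}

The two main steps of the proof work for any number $|A|$ of simple modules. The first one bounds self-extensions of bricks by the number
\[
\delta(A):=\dim_k(A/[A,A])-|A|,
\]
where $[A,A]$ is the subspace spanned by commutators. Lenzing \cite{L} showed that $\delta(A)=0$ if $A$ has finite global dimension. This gives the no loop theorem for simple modules; see also \cite{Ig}. We extend his argument from simple modules to left finite bricks.

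\begin{theorem}[Theorem \ref{no loop}]
Every left finite semibrick $\mathcal S$ in $\mod A$ satisfies
\[
\sum_{S\in\mathcal S}\dim_k\Ext^1_A(S,S)\le\delta(A).
\]
In particular, if $A$ has finite global dimension, then every left finite brick is rigid.
\end{theorem}

We deduce that an $E$-finite algebra of finite global dimension has only multiplicity-free middle terms in its exchange triangles (Theorem \ref{multiplicity free}). The second step turns a bound on middle terms into finiteness.

\begin{theorem}[Theorem \ref{criterion}]
Let $A$ be an $E$-finite algebra. Assume that, for all but finitely many exchange triangles of 2-term silting complexes, the middle term has at most two indecomposable direct summands, counted with multiplicity. Then $A$ is $g$-finite.
\end{theorem}

The link between two middle terms and convexity is due to Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM1}, who use it to study $g$-polytopes. Here the finiteness of the fan is the conclusion, and so convexity has to be established near points outside its support.

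We do not prove Conjecture \ref{Demonet} in general. It remains open for four or more simple modules, and for three simple modules when $\delta(A)>0$. Example \ref{limits} shows where our argument stops. For four simple modules we obtain a weaker conclusion. It is a case of another implication conjectured in \cite[Figure 1]{AI} and \cite{PY}, that a dense $g$-fan has full measure.

\begin{theorem}[Theorem \ref{four}]
Let $A$ be an $E$-finite algebra of finite global dimension with four simple modules. Then $K_0(\proj A)_\R\setminus\Cone$ has measure zero.
\end{theorem}

\subsection{Convention}
Throughout, $k$ is an algebraically closed field and $A$ is a basic finite dimensional $k$-algebra with $n:=|A|$. Modules are finitely generated right modules, counted up to isomorphism. We write $P(1),\ldots,P(n)$ for the indecomposable projective modules and $S(1),\ldots,S(n)$ for their tops. Morphisms between complexes are taken in $\Kb(\proj A)$.

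An element $\theta=\sum_i\theta_i[P(i)]$ of $K_0(\proj A)_\R$ is regarded as the linear form on $K_0(\mod A)$ with $\theta(S(i))=\theta_i$. We set $\|\theta\|:=\sum_i|\theta_i|$, and call $\theta$ \emph{rational} if all $\theta_i$ are rational. A module $M$ is \emph{rigid} if $\Ext^1_A(M,M)=0$, and a \emph{brick} if $\End_A(M)\simeq k$. A \emph{semibrick} is a set of bricks with no non-zero morphisms between distinct members. It is \emph{left finite} if the torsion class it generates is functorially finite.

\section{Preliminaries}

\subsection{The $g$-fan}
We denote by $\twopresilt A$ and $\twosilt A$ the sets of isomorphism classes of basic 2-term presilting and silting complexes. For $U=U_1\oplus\cdots\oplus U_m\in\twopresilt A$ with each $U_i$ indecomposable, we set $|U|:=m$ and
\[
C(U):=\sum_{i=1}^m\R_{\ge0}[U_i],\qquad C^\circ(U):=\sum_{i=1}^m\R_{>0}[U_i],\qquad \Cone:=\bigcup_{T\in\twosilt A}C(T).
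\]
Thus $A$ is $E$-finite if and only if $\Cone$ contains all rational points.

\begin{proposition}\label{fan}\cite{AIR,DIJ,A2,ZZ}
The following assertions hold.
\begin{enumerate}[\rm(a)]
\item The cones $C(U)$ form a fan whose maximal cones are the $C(T)$ with $T\in\twosilt A$. The indecomposable summands of such $T$ give a $\Z$-basis of $K_0(\proj A)$. A 2-term presilting complex is determined by its class.
\item Each $C(T)$ lies in an orthant. In particular, $\|\cdot\|$ is linear on $C(T)$.
\item If $U=U_1\oplus\cdots\oplus U_{n-1}\in\twopresilt A$, then there are exactly two indecomposable complexes $X,X'$ completing $U$ to a 2-term silting complex. Up to interchanging them, there is a triangle $X\to\bigoplus_jU_j^{\oplus a_j}\to X'\to X[1]$.
\item $A$ is $g$-finite if and only if $\twosilt A$ is finite, if and only if $A$ has finitely many bricks. In this case, any two elements of $\twosilt A$ are connected by exchanges as in {\rm(c)}, every torsion class is functorially finite, and the number of bricks is the number of rays of the fan minus $n$.
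\end{enumerate}
\end{proposition}

In the situation of (c), we call the equality
\begin{equation}\label{exchange}
[X]+[X']=\sum_{j=1}^{n-1}a_j[U_j]
\end{equation}
the \emph{exchange relation} at $U$. The $a_j$ are its \emph{coefficients}, and $\sum_ja_j$ is its \emph{weight}.

For $\theta=[P_0]-[P_1]$, where $P_0$ and $P_1$ have no common summand, let $\Hom(\theta):=\Hom_A(P_1,P_0)$. We regard its elements as 2-term complexes. Following \cite{DF}, let $E(\eta,\theta)$ be the minimum of $\dim_k\Hom(X,Y[1])$ over $X\in\Hom(\eta)$ and $Y\in\Hom(\theta)$. This minimum is attained on a dense open set, and a presilting complex has a dense orbit in $\Hom(\theta)$ \cite{DF}. Hence $E([X],[Y])=\dim_k\Hom(X,Y[1])$ whenever $X$ and $Y$ are presilting.

We will use the following recent result.

\begin{proposition}\label{MP}\cite[Theorem A]{MP3}
If $A$ is not $E$-finite, then there exist $\theta\in K_0(\proj A)$ and infinitely many $\theta$-stable modules with the same dimension vector.
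\end{proposition}

These modules form a semibrick. Only finitely many of them are rigid, since a rigid module has an open orbit in its module variety.

\subsection{Reduction}
For $\theta\in K_0(\proj A)_\R$, let $\TT_\theta$ be the category of modules on whose non-zero factor modules $\theta$ is positive. Dually, let $\FF_\theta$ be the category of modules on whose non-zero submodules $\theta$ is negative. Let $\WW_\theta$ be the wide subcategory of $\theta$-semistable modules. For $U\in\twopresilt A$ and $\theta\in C^\circ(U)$, we have
\begin{equation}\label{TF}
\TT_\theta=\Fac H^0(U),\qquad \FF_\theta=\Sub H^{-1}(\nu U),
\end{equation}
and $\WW_U:=\WW_\theta$ does not depend on $\theta$ \cite[Proposition 3.11]{A2}. Here $\nu$ is the Nakayama functor.

\begin{proposition}\label{reduction}\cite{J,DIRRT}, \cite[Section 4]{A2}
Let $U\in\twopresilt A$, and let $T$ be its Bongartz completion. There is a factor algebra $A_U$ of $\End(T)$ with $|A_U|=n-|U|$ and with the following properties.
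\begin{enumerate}[\rm(a)]
\item There is an equivalence $\WW_U\simeq\mod A_U$.
\item Evaluation on the simple objects of $\WW_U$ gives a surjection $\pi_U\colon K_0(\proj A)\to K_0(\proj A_U)$. Its kernel is generated by the classes of the summands of $U$.
\item The map $\pi_U$ sends the cones $C(V)$ with $U\in\add V$ bijectively to the cones of the $g$-fan of $A_U$.
\end{enumerate}
\end{proposition}

In particular, the exchange relations of $A_U$ are obtained from those of $A$ at the complexes containing $U$, by deleting the summands of $U$.

\begin{lemma}\label{star}
Let $U\in\twopresilt A$.
\begin{enumerate}[\rm(a)]
\item If $A$ is $E$-finite, then so is $A_U$.
\item If $A_U$ is $g$-finite, then the finite union of the cones $C(T)$ with $U\in\add T$ is a neighborhood of $C^\circ(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\eta\in K_0(\proj A)$, and put $\theta:=\ell[U]+\eta$. A module has only finitely many dimension vectors of subquotients. So \eqref{TF} gives $H^0(U)\in\TT_\theta$ and $H^{-1}(\nu U)\in\FF_\theta$ for large $\ell$. Take $V$ with $\theta\in C^\circ(V)$. Then $\Fac H^0(U)\subseteq\Fac H^0(V)$ and $\Sub H^{-1}(\nu U)\subseteq\Sub H^{-1}(\nu V)$. These inclusions imply $U\in\add V$ by \cite[Lemma 3.13]{A2}. Hence $\pi_U(\eta)=\pi_U(\theta)$ lies in the $g$-fan of $A_U$.

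(b) Let $\theta\in C^\circ(U)$ and $\eta\in K_0(\proj A)_\R$. There is $T$ containing $U$ with $\pi_U(\eta)\in\pi_U(C(T))$. In the basis given by $T$, the coordinates of $\eta$ outside $U$ are non-negative. Only finitely many bases occur, so all coordinates are small if $\|\eta\|$ is small. Then $\theta+\eta\in C(T)$.
\end{proof}

\section{Self-extensions of left finite bricks}

The endomorphism algebra of a 2-term silting complex can have infinite global dimension even if $A$ does not \cite{BZ}. So the no loop theorem cannot be applied to it directly. In this section we show that the invariant $\delta$ is nevertheless preserved.

\begin{lemma}\label{delta}
The following assertions hold.
\begin{enumerate}[\rm(a)]
\item If $B$ is a factor algebra of $A$, then $0\le\delta(B)\le\delta(A)$.
\item The quiver of $A$ has at most $\delta(A)$ loops.
\item \cite{L} If $A$ has finite global dimension, then $\delta(A)=0$.
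\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $A/\rad A\simeq k^n$, the number $\delta(A)$ is the dimension of the image of $\rad A$ in $A/[A,A]$. The assertion follows since $\rad A\to\rad B$ is surjective.

(b) In $A/\rad^2A$, the commutators span the same subspace as the arrows which are not loops. So $\delta(A/\rad^2A)$ is the number of loops, and we apply (a).
\end{proof}

\begin{proposition}\label{invariance}
For each $T\in\twosilt A$, we have $\delta(\End(T))=\delta(A)$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the dg endomorphism algebra of $T$. Since $T$ is a compact generator, the bimodule $T$ induces an equivalence between the derived categories of $\mathcal B$ and $A$. By Keller's invariance theorem for Hochschild homology \cite{Ke}, we have $\HH_0(\mathcal B)\simeq\HH_0(A)=A/[A,A]$.

Since $T$ is silting, $H^i(\mathcal B)=0$ for $i>0$. So we may replace $\mathcal B$ by a quasi-isomorphic dg subalgebra concentrated in non-positive degrees. Its Hochschild complex is then concentrated in non-positive degrees as well, and it ends with
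\[
\mathcal B^{-1}\oplus(\mathcal B^0\otimes_k\mathcal B^0)\longrightarrow\mathcal B^0,
\]
given by the differential and the commutator. Therefore $\HH_0(\mathcal B)=\End(T)/[\End(T),\End(T)]$. Finally, $\End(T)$ is basic with $n$ simple modules.
\end{proof}

Now we obtain the main result of this section.

\begin{theorem}\label{no loop}
Let $\mathcal S$ be a left finite semibrick in $\mod A$, or the set of simple objects of $\WW_U$ for some $U\in\twopresilt A$. Then
\[
\sum_{S\in\mathcal S}\dim_k\Ext^1_A(S,S)\le\delta(A).
\]
\end{theorem}

\begin{proof}
In the second case, the left-hand side is the number of loops of $A_U$, because $\WW_U$ is closed under extensions. Since $A_U$ is a factor algebra of some $\End(T)$, Lemma \ref{delta} and Proposition \ref{invariance} give the bound.

In the first case, $\mathcal S$ is contained in the 2-term simple-minded collection corresponding to some $T\in\twosilt A$ \cite[Theorem 3.3]{A1}. This collection consists of the simple objects of a heart in the bounded derived category, and the heart is equivalent to $\mod\End(T)$ \cite{KY}. First extension groups in a heart agree with those in the derived category. So the left-hand side is at most the number of loops of $\End(T)$, and we conclude in the same way.
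\end{proof}

By Proposition \ref{fan}(d), we get the following consequence.

\begin{corollary}\label{finite rigid}
If $\delta(A)=0$ and $A$ is $g$-finite, then every brick in $\mod A$ is rigid. In particular, an algebra of finite global dimension with one non-rigid brick has infinitely many bricks.
\end{corollary}

\section{Exchange relations of $E$-finite algebras}

In this section we show that large coefficients in exchange relations come from non-rigid bricks. Each coefficient can be read in a reduction with two simple modules, so we begin with that case. We refer to \cite{AHIKM2} for a systematic study of finite $g$-fans of rank two.

\subsection{Two simple modules}
We first record an elementary finiteness statement.

\begin{lemma}\label{rank two finite}
If $A$ is $E$-finite and $n=2$, then $A$ is $g$-finite.
\end{lemma}

\begin{proof}
By symmetry, it suffices to cover the quadrant spanned by $[P(1)]$ and $-[P(2)]$. We show that $\cone\{x,y\}\subseteq\Cone$ for all lattice points $x,y$ in this quadrant with $E(x,y)=0$. This applies to $x=[P(1)]$ and $y=-[P(2)]$.

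We use induction on $E(y,x)$. Take presilting complexes $X,Y$ with classes $x,y$. If $E(y,x)=0$, then $X\oplus Y$ is presilting and we are done. Otherwise, take a triangle $X\to Z\to Y\xrightarrow{\xi}X[1]$ with $\xi\ne0$ and $Z\in\Hom(x+y)$. The long exact sequences give $\Hom(X,Z[1])=0=\Hom(Z,Y[1])$. They also show that $\Hom(Z,X[1])$ and $\Hom(Y,Z[1])$ are quotients of $\Hom(Y,X[1])/k\xi$. Thus the induction hypothesis applies to $(x,x+y)$ and to $(x+y,y)$.
\end{proof}

\begin{proposition}\label{rank two}
Assume that $A$ is $E$-finite and $n=2$. Then at least one of the following conditions holds.
\begin{enumerate}[\rm(a)]
\item The $g$-fan has four, five or six maximal cones, and all coefficients of exchange relations are $0$ or $1$.
\item $A$ has a non-rigid simple module and a non-rigid brick with dimension vector $(1,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P(i)=e_iA$, and put $R:=e_1Ae_1$, $S:=e_2Ae_2$ and $M:=e_1Ae_2=\Hom_A(P(2),P(1))$. We call the pair $(1,2)$ \emph{short} if $M=Ra=aS$ for some $a\in M$, and similarly for $(2,1)$.

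(i) Assume that $(1,2)$ is short. If $M=0$, then $P(1)\oplus P(2)[1]$ is silting. Otherwise, let $X:=(P(2)\xrightarrow{a}P(1))$. We have
\[
\Hom(X,X[1])=\frac{M}{Ra+aS},\qquad \Hom(X,P(1)[1])=\frac{M}{Ra},\qquad \Hom(P(2)[1],X[1])=\frac{M}{aS}.
\]
All three vanish, so $X\oplus P(1)$ and $X\oplus P(2)[1]$ are silting.

Hence, if both pairs are short, the rays of the fan are $\pm[P(1)]$, $\pm[P(2)]$ and some of $\pm([P(1)]-[P(2)])$. For each ray, the sum of its two neighbors is either zero or the ray itself. This is (a).

(ii) Assume that $(1,2)$ is not short. Since $[P(1)]-[P(2)]\in\Cone$, there is $a\in M$ with $M=Ra+aS$. As $M\ne0$, the quiver has exactly one arrow from $1$ to $2$, and we may take it to be $a$. If there were no loops, every path from $1$ to $2$ would start and end with $a$. Then $(1,2)$ would be short. So some simple module is not rigid.

Let $N:=e_2Ae_1$. If $M=ka+MNM$, then repeated substitution shows that $M$ is spanned by products $an_1an_2\cdots a$ with $n_i\in N$. These lie in $Ra\cap aS$, which is again impossible. Therefore the factor algebra
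\[
A/ANA=\begin{bmatrix}\overline R&\overline M\\0&\overline S\end{bmatrix},\qquad \overline M=M/MNM,
\]
satisfies $\overline M=ka\oplus\rad\overline M$ with $\rad\overline M\ne0$. Here radicals of $\overline M$ are taken as a bimodule. Choose a non-zero linear form $\lambda$ on $\rad\overline M$ vanishing on $\rad^2\overline M$. For $c\in k$ and radical elements $r\in\overline R$, $m\in\overline M$, $s\in\overline S$, consider the assignments
\[
c+r\mapsto c+\lambda(ra)\epsilon,\qquad ca+m\mapsto c+\lambda(m)\epsilon,\qquad c+s\mapsto c+\lambda(as)\epsilon.
\]
They define an algebra homomorphism from $A/ANA$ to the upper triangular $2\times2$ matrices over $k[\epsilon]/(\epsilon^2)$.

Let $L$ be the resulting $A$-module of row vectors. Then $L/\epsilon L\simeq\epsilon L$ is a brick with dimension vector $(1,1)$. The extension $0\to\epsilon L\to L\to L/\epsilon L\to0$ does not split, since $\rad\overline M$ annihilates the end terms but not $L$. Thus (b) holds.
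\end{proof}

\subsection{The general case}
We return to arbitrary $n$.

\begin{theorem}\label{multiplicity free}
Let $A$ be an $E$-finite algebra. Assume that $\delta(A)=0$, or that every brick is rigid. Then all coefficients of exchange relations are $0$ or $1$. Moreover, each $V\in\twopresilt A$ with $|V|=n-2$ has four, five or six completions in $\twosilt A$.
\end{theorem}

\begin{proof}
Let $|V|=n-2$. The algebra $A_V$ is $E$-finite by Lemma \ref{star}(a). Its simple modules are rigid, by Theorem \ref{no loop} or by assumption. Hence it satisfies Proposition \ref{rank two}(a), which gives the second assertion. The coefficient $a_j$ in \eqref{exchange} is a coefficient for $A_V$ with $V=\bigoplus_{i\ne j}U_i$. This gives the first assertion.
\end{proof}

\section{Convexity and $g$-finiteness}

The main tool of this section is the function which counts indecomposable summands.

\begin{definition}
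For $T=T_1\oplus\cdots\oplus T_n\in\twosilt A$, let $\rho_T$ be the linear form with $\rho_T([T_i])=1$ for all $i$. Define $f\colon\Cone\to\R_{\ge0}$ by $f(\theta):=\rho_T(\theta)$ for $\theta\in C(T)$.
\end{definition}

By Proposition \ref{fan}, the function $f$ is well-defined, each $\rho_T$ has integer coefficients, and
\begin{equation}\label{bound}
0<f(\theta)\le\|\theta\|\quad\text{for all }\theta\in\Cone\setminus\{0\}.
\end{equation}
The relation \eqref{exchange} gives $\rho_{U\oplus X}([X'])=\sum_ja_j-1$. Thus $f$ is convex across the wall $C(U)$ if and only if the weight at $U$ is at most two, as observed in \cite{AHIKM1}.

\begin{theorem}\label{criterion}
Let $A$ be an $E$-finite algebra. If all but finitely many exchange relations have weight at most two, then $A$ is $g$-finite.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n\le1$ being clear. The assumptions pass to $A_U$ by Proposition \ref{reduction} and Lemma \ref{star}(a). So $A_U$ is $g$-finite for every $U\ne0$. By Lemma \ref{star}(b), the set $\Cone\setminus\{0\}$ is open, and the fan is locally finite on it.

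(i) We prove that if $x_t\in\Cone$ converges to a point outside $\Cone$, then $f(x_t)\to0$.

Otherwise, we may assume $f(x_t)\ge c>0$ for all $t$. Then some indecomposable presilting complex $X_t$ occurs in $x_t$ with coefficient at least $c/n$. Proposition \ref{fan}(b) gives $\|[X_t]\|\le n\|x_t\|/c$, which is bounded. Passing to a subsequence, we may assume that $X_t=X$ is constant. Then all $x_t$ lie in the finitely many closed cones containing $[X]$. So does their limit, a contradiction.

Now assume that there is $\theta\notin\Cone$. Take a rational number $r>0$ such that the open ball $V$ of radius $3r$ around $\theta$ contains neither $0$ nor a point of a wall of weight greater than two. Near each point of $V\cap\Cone$, the function $f$ is piecewise linear on a finite fan and convex across each wall. Hence $f$ is locally convex on $V\cap\Cone$.

(ii) We prove that every segment with rational endpoints $x,y\in V$ lies in $\Cone$. It follows that $f$ is convex on such a segment.

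Put $x(s):=x+s(y-x)$. If the claim fails, there is a smallest $s_0\in[0,1]$ with $x(s_0)\notin\Cone$. Since $A$ is $E$-finite, $s_0$ is irrational. The function $g(s):=f(x(s))$ on $[0,s_0)$ is convex and positive, and it tends to $0$ at $s_0$ by (i). So its slopes are negative and non-decreasing.

Each slope has the form $\rho_T(y-x)$, and these numbers have a common denominator. Hence the slope is eventually constant. Thus, for some $T$, we have $g(s)=\rho_T(x)+s\rho_T(y-x)$ for all $s<s_0$ close to $s_0$. This gives $s_0=-\rho_T(x)/\rho_T(y-x)\in\Q$, a contradiction.

(iii) Let $V'$ be the open ball of radius $r$ around $\theta$, and let
\[
\mathcal R:=\{\rho_T\mid T\in\twosilt A,\ C(T)\cap V'\ne\emptyset\}.
\]
We prove that $\mathcal R$ is finite.

For such $T$, take a rational point $x\in C^\circ(T)\cap V'$. Since $f=\rho_T$ near $x$, (ii) shows that
\begin{equation}\label{support}
\rho_T(y)\le f(y)\quad\text{for all rational }y\in V.
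\end{equation}
Applying this to $y=x\pm r[P(i)]$ and using \eqref{bound}, we obtain $r|\rho_T([P(i)])|\le\|\theta\|+3r$. So the integer coefficients of $\rho_T$ are bounded.

(iv) By \eqref{support}, we have $f(y)=\max_{\rho\in\mathcal R}\rho(y)$ for all rational $y\in V'$. Letting $y$ tend to $\theta$, we get $\max_{\rho\in\mathcal R}\rho(\theta)=0$ from (i) and (iii). Thus $\theta$ belongs to the rational polyhedral cone
\[
\{y\mid\rho(y)\le0\text{ for all }\rho\in\mathcal R\}.
\]
Rational points are dense in this cone, so it contains a rational point $y\in V'$. Then $f(y)\le0$, which contradicts \eqref{bound}.
\end{proof}

\begin{corollary}\label{72}
Let $A$ be an $E$-finite algebra with $n=3$. If all coefficients of exchange relations are $0$ or $1$, then $\#\twosilt A\le72$, and $A$ has at most $35$ bricks.
\end{corollary}

\begin{proof}
All weights are at most $n-1=2$. So $A$ is $g$-finite by Theorem \ref{criterion}, and $f$ is convex on the whole space. Hence $\{\theta\mid f(\theta)\le1\}$ is a lattice polytope whose only interior lattice point is $0$. It is triangulated by $\#\twosilt A$ unimodular simplices. By \cite{Ka}, a three-dimensional lattice polytope with exactly one interior lattice point has normalized volume at most $72$. This gives the first bound.

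By Euler's formula, the fan has at most $72/2+2=38$ rays. The second bound follows from Proposition \ref{fan}(d).
\end{proof}

\section{Algebras with three or four simple modules}

\subsection{Three simple modules}
We are ready to prove Theorem \ref{main intro}. By Lemma \ref{delta}(c), it is contained in the following statement.

\begin{theorem}\label{main}
If $n=3$ and $\delta(A)=0$, then the conditions {\rm(a)}--{\rm(f)} in Theorem \ref{main intro} are equivalent.
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(f) follows from Theorem \ref{multiplicity free} and Corollary \ref{72}. (f)$\Rightarrow$(a) is Proposition \ref{fan}(d), and (a)$\Rightarrow$(c) is Corollary \ref{finite rigid}. (c)$\Rightarrow$(d) holds since rigid modules have open orbits. (f)$\Rightarrow$(e) is clear. Finally, (d)$\Rightarrow$(b) and (e)$\Rightarrow$(b) follow from Proposition \ref{MP}.
\end{proof}

Next we drop the assumption on $\delta(A)$.

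\begin{theorem}\label{rigid brick}
If $n=3$ and all but finitely many bricks in $\mod A$ are rigid, then $A$ is $g$-finite.
\end{theorem}

\begin{proof}
By Proposition \ref{MP}, the algebra $A$ is $E$-finite. Call an indecomposable $V\in\twopresilt A$ \emph{bad} if $A_V$ does not satisfy Proposition \ref{rank two}(a).

If $V$ is bad, then $\WW_V$ contains two non-rigid bricks $S,S'$ whose classes are linearly independent in $K_0(\WW_V)$. Since $\pi_V$ is surjective, these classes are also linearly independent in $K_0(\mod A)$. The class $[V]$ is a primitive lattice point on the line $\{\theta\mid\theta(S)=\theta(S')=0\}$. So each pair $(S,S')$ arises from at most two complexes $V$, and there are only finitely many bad complexes.

By Lemmas \ref{star}(a) and \ref{rank two finite}, each bad complex is a summand of only finitely many elements of $\twopresilt A$. If neither $U_1$ nor $U_2$ is bad, then both coefficients of the exchange relation at $U_1\oplus U_2$ are at most one. Hence Theorem \ref{criterion} applies.
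\end{proof}

\subsection{Four simple modules}
For $n=4$, Corollary \ref{72} bounds the number of cones around each ray. We use this to compare the sizes of the summands of a silting complex.

\begin{lemma}\label{comparable}
Assume that all coefficients of exchange relations are $0$ or $1$. Assume also that, for some $L$, each indecomposable complex is a summand of at most $L$ elements of $\twosilt A$. Then there is $c\ge1$ such that $\|[Y]\|\le c\|[X]\|$ for all indecomposable summands $X,Y$ of a 2-term silting complex.
\end{lemma}

\begin{proof}
Fix $X$. Since $A_X$ is $g$-finite, any two elements of $\twosilt A$ containing $X$ are connected by at most $L$ exchanges which keep $X$. Each exchange changes the basis of $K_0(\proj A)$ by a matrix with entries in $\{0,\pm1\}$. So all transition matrices between these bases have entries of absolute value at most $c_0:=n^L$.

Choose $T=X\oplus T_2\oplus\cdots\oplus T_n\in\twosilt A$ with $-\pi_X([Y])\in\pi_X(C(T))$. Then
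\[
[Y]+\sum_{i=2}^nm_i[T_i]=\kappa[X]\quad\text{with }m_i\ge0\text{ and }|\kappa|\le c_0.
\]
If $[X]_j\ne0$, then none of $[Y]_j$ and $[T_i]_j$ has the sign opposite to $[X]_j$, by Proposition \ref{fan}(b). Hence $|[Y]_j|\le c_0|[X]_j|$.

If $[X]_j=0$, then $S(j)$ is a simple object of $\WW_X$. So $[Y]_j$ is a coordinate of $\pi_X([Y])$ in the basis of indecomposable projective $A_X$-modules. This basis comes from a silting complex containing $X$, and hence $|[Y]_j|\le c_0$.

Summing over $j$, we can take $c:=(n+1)c_0$.
\end{proof}

\begin{theorem}\label{four}
Let $A$ be an $E$-finite algebra with $n=4$. Assume that $\delta(A)=0$, or that every brick is rigid. Then $K_0(\proj A)_\R\setminus\Cone$ has measure zero.
\end{theorem}

\begin{proof}
By Theorem \ref{multiplicity free}, all coefficients of exchange relations are $0$ or $1$. Corollary \ref{72} applies to $A_X$ for each indecomposable $X$. So the assumptions of Lemma \ref{comparable} hold with $L=72$. Let $c$ be the constant given there.

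Normalize the measure so that the lattice has covolume one, and let $B:=\{\theta\mid\|\theta\|\le1\}$. For $T=T_1\oplus\cdots\oplus T_4\in\twosilt A$, put
\[
v(T):=\vol(B\cap C(T)),\qquad h(T):=\max_i\|[T_i]\|.
\]
Then $v:=\sum_Tv(T)\le\vol(B)$, and we need to prove equality.

Let $N\ge1$. The translates of $\sum_i[0,1)[T_i]$ by the lattice points of $NB\cap C(T)$ are disjoint and have volume one. They are contained in $(N+4h(T))B\cap C(T)$. So $NB\cap C(T)$ has at most $(N+4h(T))^4v(T)$ lattice points.

Since $A$ is $E$-finite, every non-zero lattice point of $NB$ lies in a cone $C(T)$ having a summand of norm at most $N$. Such $T$ satisfies $h(T)\le cN$. Thus, for each $\varepsilon>0$, we have
\[
\frac{\#(NB\cap K_0(\proj A))-1}{N^4}\le(1+4\varepsilon)^4v+(1+4c)^4\sum_{h(T)>\varepsilon N}v(T).
\]
As $N\to\infty$, the left-hand side tends to $\vol(B)$. The last sum tends to $0$, being a tail of a convergent series. Letting $\varepsilon\to0$, we obtain $\vol(B)\le v$.
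\end{proof}

\subsection{Example}
We end by showing that weights greater than two occur just outside the range of Theorem \ref{main}.

\begin{example}\label{limits}
(a) Let $A$ be given by the quiver $1\xrightarrow{a}2\xleftarrow{b}3$ with an additional loop $\epsilon$ at $2$, subject to $\epsilon^2=0=b\epsilon$. Then $n=3$ and $\delta(A)=1$. The minimal left $\add(P(1)\oplus P(3))$-approximation of $P(2)$ has target $P(1)^{\oplus2}\oplus P(3)$. So the exchange relation at $P(1)\oplus P(3)$ has weight three.

(b) Let $A$ be the path algebra of type $\mathbb D_4$ whose central vertex is a sink. Then $n=4$ and $\delta(A)=0$. The exchange relation at the sum of the three non-simple indecomposable projective modules has weight three.
\end{example}

By Theorems \ref{multiplicity free} and \ref{criterion}, a counterexample to Conjecture \ref{Demonet} of finite global dimension would need infinitely many exchange triangles with at least three non-isomorphic indecomposable middle terms. We do not know how to exclude this.

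\end{document}
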